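\documentclass{amsart}
\usepackage{amssymb}

\def\Dscr{\mathcal{D}}
\def\Escr{\mathcal{E}}
\def\Kscr{\mathcal{K}}
\def\Lscr{\mathcal{L}}
\def\Mscr{\mathcal{M}}
\def\Nscr{\mathcal{N}}
\def\Oscr{\mathcal{O}}
\def\Tscr{\mathcal{T}}
\def\Vscr{\mathcal{V}}
\def\BB{\mathbb{B}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\HH{\operatorname{HH}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\res{\operatorname{res}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{The hard Lefschetz theorem for Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the action of ample classes on the Hochschild homology of a smooth
projective variety relative to a Lie subalgebroid of its tangent bundle. In
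corank one a numerical form of the hard Lefschetz theorem holds, but the Hodge
index theorem fails. In corank two the hard Lefschetz theorem fails already in
degree zero. We construct a subalgebroid on a fourfold which has the Hochschild
homology of the blown-up plane, and for which an ample class has square zero.

From this example we deduce that no numerical positivity survives in general.
Every rational form of degree at least seven is the volume polynomial of a
system of ample line bundles, relative to a subalgebroid of corank two.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective variety over $\CC$ and let $\Lscr$ be
a Lie algebroid on $X$ which is locally free of rank $r$. Calaque, Rossi and
Van den Bergh \cite{CRV1} define the Hochschild homology of $X$ relative to
$\Lscr$ in terms of the jet algebra $\mathrm{J}_X\Lscr$. Their main theorem and
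the Hochschild--Kostant--Rosenberg theorem for Lie algebroids \cite{CDH} give
\begin{equation}
\label{eq:hkr}
\HH_n^{\Lscr}(X)=\Ext^{r-n}_{\mathrm{J}_X\Lscr}(\wedge^r\Lscr,\Oscr_X)
\cong\bigoplus_{p-j=n}H^j(X,\wedge^p\Lscr^\ast).
\end{equation}
By \cite{CRV1,CRV2} the formal theory of these groups, up to and including the
Duflo type isomorphism, is the same as for $\Lscr=\Tscr_X$.

For $\Lscr=\Tscr_X$ there is also a positivity theory. An ample class $\omega$
satisfies $\omega^r\neq0$, and more generally the hard Lefschetz theorem and
the Hodge--Riemann relations. It is natural to ask whether this theory extends
to Lie algebroids as well. Some hypothesis is needed, since $\omega$ becomes
zero in \eqref{eq:hkr} when the anchor is zero. We take $\Lscr$ to be a
subbundle of $\Tscr_X$, in other words a regular foliation. Then $\omega$ is
represented by a K\"ahler form on every leaf.

In this setting there are good reasons to expect a positive answer. If there
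is a compact leaf, or an invariant transverse measure, then integration shows
that $\omega^r\neq0$. For Riemannian foliations with K\"ahler leaves, Deninger
and Singhof \cite{DS} proved a hard Lefschetz theorem in reduced smooth
leafwise cohomology. We refer to \cite{Hu,Rankin} for related work on K\"ahler
Lie algebroids in the smooth category. Finally Bott's vanishing argument
\cite{Bott} shows that $\omega\neq0$, and it needs no measure at all.

In this paper we show that the answer depends on the corank $q$ of $\Lscr$ (see
Theorem \ref{thm:main}).
\begin{enumerate}
\item For $q=1$ the hard Lefschetz theorem holds for the classes coming from
$X$, modulo numerical equivalence. The Hodge index theorem fails, already on
threefolds.
\item The non-vanishing of $\omega^r$ holds in general if and only if $r=1$ or
$q\le1$. For $r=q=2$ there is a counterexample whose Hochschild homology is
isomorphic, as a ring, to that of the plane blown up in a point. So neither
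Poincar\'e duality nor Hodge symmetry is at fault.
\item For $q=2$ and $r\ge7$ the intersection numbers of ample classes satisfy
no constraints whatsoever. Every rational form of degree $r$ is a volume
polynomial. For $q=0$, by contrast, volume polynomials satisfy the
Khovanskii--Teissier inequalities and are Lorentzian \cite{BH}.
\end{enumerate}

The ingredients are classical. We blow up the graph of the projective
structure of a ball quotient inside the corresponding flat projective bundle.
As in Hirzebruch's proportionality principle \cite{Hirzebruch}, the relations
between characteristic classes are those of a compact homogeneous model, but
the ample cone is different. The new point is that in the case of the
two-dimensional ball it reaches beyond the cone of classes with positive
square.

One motivation for the question is Bondal's conjecture on Poisson degeneracy
loci \cite{Bondal}. We neither prove nor disprove that conjecture. In Appendix
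\ref{sec:poisson} we explain which approach to it is ruled out by our results.

\section{Notation and conventions}

Varieties are smooth, connected and projective over $\CC$, and we use the
analytic topology. We identify $H^k(X,\CC)$ with the sum of the groups
$H^{p,j}(X)=H^j(X,\Omega^p_X)$ for $p+j=k$. Chern classes have their
topological normalization. Pullbacks of bundles and of cohomology classes are
usually omitted from the notation.

If $\Escr$ is a vector bundle of rank $m$ on $X$ then
$\pi:\PP(\Escr)\rightarrow X$ is the bundle of \emph{lines} in $\Escr$. The
Segre classes are defined by $s(\Escr)=c(\Escr)^{-1}$. Thus
\cite[Ch.~3]{Fulton}
\begin{equation}
\label{eq:segre}
\pi_\ast\bigl(c_1(\Oscr(1))^{m-1+i}\bigr)=s_i(\Escr).
\end{equation}

\section{Preliminaries}

\subsection{Subalgebroids}
A \emph{subalgebroid} on $X$ is a subbundle $\Lscr\subset\Tscr_X$ of rank
$r\ge1$ which is closed under the bracket. We put $\Nscr=\Tscr_X/\Lscr$ and
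$\nu=c_1(\Nscr)$. The rank $q$ of $\Nscr$ is the \emph{corank} of $\Lscr$. By
the theorem of Frobenius, $\Lscr$ is locally the relative tangent bundle of a
submersion to $\CC^q$. We call such a submersion a system of first integrals.

A \emph{transversal} is a connected closed submanifold $\Sigma\subset X$ such
that $\Tscr_\Sigma\rightarrow\Nscr|_\Sigma$ is an isomorphism.

\subsection{Hochschild homology}
We write
\[
H^{p,j}_\Lscr(X)=H^j(X,\wedge^p\Lscr^\ast).
\]
The sum $H_\Lscr(X)$ of these groups is a bigraded algebra under the wedge
product. We identify it with $\HH_\bullet^\Lscr(X)$ through \eqref{eq:hkr}, and
no other property of Hochschild homology will be used. Restriction of forms
defines a homomorphism of bigraded algebras
\[
\res:H^\bullet(X,\CC)\rightarrow H_\Lscr(X).
\]
We write $\gamma\equiv\gamma'$ if $\res\gamma=\res\gamma'$.

The following is Bott's observation \cite{Bott}.

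\begin{lemma}
\label{lem:bott}
A class $\gamma\in H^{1,1}(X)$ satisfies $\gamma\equiv0$ if and only if it comes
from $H^1(X,\Nscr^\ast)$. In that case $\gamma^q$ comes from
$H^q(X,\wedge^q\Nscr^\ast)$ and $\gamma^{q+1}=0$. Furthermore $\nu\equiv0$.
\end{lemma}

\begin{proof}
The first claim follows from the exact sequence
$0\rightarrow\Nscr^\ast\rightarrow\Omega^1_X\rightarrow\Lscr^\ast\rightarrow0$.
The second follows by taking powers, as $\wedge^{q+1}\Nscr^\ast=0$.

Every system of first integrals trivializes $\det\Nscr$. The resulting
transition functions are Jacobians of changes of first integrals. So they are
killed by $\Lscr$, and their logarithmic derivatives are sections of
$\Nscr^\ast$. This proves the last claim.
\end{proof}

\subsection{Traces}
\label{sec:traces}
A \emph{trace} is a non-zero linear form $\tau$ on $H^{r,r}_\Lscr(X)$. We write
$\tau(\gamma)$ for $\tau(\res\gamma)$. The wedge product of forms induces maps
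\begin{equation}
\label{eq:wedge}
\wedge^q\Nscr^\ast\otimes\wedge^p\Lscr^\ast\rightarrow\Omega^{q+p}_X,
\end{equation}
and for $p=r$ this is an isomorphism. Hence Serre duality gives
\begin{equation}
\label{eq:serre}
H^{r,r}_\Lscr(X)^\ast=H^q(X,\wedge^q\Nscr^\ast).
\end{equation}
This is a holomorphic counterpart of the pairing in \cite{ELW}. If $[\tau]$
denotes the image of $\tau$ in $H^{q,q}(X)$ then
\[
\tau(\gamma)=\int_X[\tau]\,\gamma\qquad\text{for $\gamma\in H^{r,r}(X)$.}
\]
By Lemma \ref{lem:bott}, if $\nu^q\neq0$ then there is a trace with
$[\tau]=\nu^q$.

Suppose that $[\tau]\neq0$. The \emph{numerical algebra} of $\tau$ is
\[
A^\bullet_\tau=H^\bullet(X,\CC)/\{\gamma\mid[\tau]\gamma=0\}.
\]
By \eqref{eq:wedge} it is a quotient of the image of $\res$. By Poincar\'e
duality on $X$ the pairing $A_\tau^k\times A_\tau^{2r-k}\rightarrow\CC$ defined
by $\int_X[\tau]\gamma\gamma'$ is perfect.

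\subsection{Ball quotients}
Let $\BB\subset\PP^d$ be the unit ball and let $\Gamma\subset\mathrm{PU}(d,1)$
be a torsion free cocompact lattice. The quotient $M=\Gamma\backslash\BB$ is a
projective variety. The Bergman metric has negative holomorphic bisectional
curvature, so $\Omega^1_M$ is Griffiths positive and hence ample
\cite[Ch.~6]{Lazarsfeld}. In our conventions this means that $\Oscr(1)$ is
ample on $\PP(\Tscr_M)$.

For $d=1$ the ball quotients are the curves of genus at least two. For $d=2$
there exists a ball quotient with the Hodge numbers of $\PP^2$
\cite{Mumford,Yau}. Such a surface is called a fake projective plane.

\section{Rank one and corank one}

We begin with the positive results. The first one is well known.

\begin{proposition}
\label{prop:rankone}
For every subalgebroid and every K\"ahler class $\omega$ we have
$\omega\not\equiv0$.
\end{proposition}

\begin{proof}
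Otherwise $\omega^{q+1}=0$ by Lemma \ref{lem:bott}. But $q+1\le\dim X$.
\end{proof}

\begin{proposition}
\label{prop:corankone}
Assume that $q=1$. There is a trace $\tau$ with $[\tau]\neq0$ such that
\[
\omega^{r-k}:A^k_\tau\rightarrow A^{2r-k}_\tau
\]
is an isomorphism for every K\"ahler class $\omega$ and $0\le k\le r$. In
particular $\tau(\omega^r)\neq0$.
\end{proposition}

\begin{proof}
We first find a trace such that $\rho=[\tau]$ is real and non-zero. If
$\nu\neq0$ we take $\rho=\nu$.

If $\nu=0$ then the line bundle $\Nscr$ has a flat hermitian metric. The
projection $\Tscr_X\rightarrow\Nscr$ is a holomorphic $1$-form with values in
$\Nscr$, and it is closed by the K\"ahler identities. In a local flat unitary
frame it becomes a closed generator $\beta$ of $\Nscr^\ast$, which is unique up
to a constant of absolute value one. So $\sqrt{-1}\,\beta\wedge\bar\beta$ is a
globally defined closed real form, and it defines a Dolbeault class in
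$H^1(X,\Nscr^\ast)$. Its class $\rho\in H^{1,1}(X)$ is non-zero, because the
form is semipositive and not identically zero.

In both cases $\rho^2=0$ by Lemma \ref{lem:bott}. As $A^k_\tau$ and
$A_\tau^{2r-k}$ are dual, it suffices to prove injectivity. We may assume that
$k<r$. Let $\gamma\in H^k(X,\CC)$ satisfy $\omega^{r-k}\rho\gamma=0$. Since
$\omega$ and $\rho$ have type $(1,1)$, we may assume that $\gamma$ has pure type.
Put $n=\dim X=r+1$. Then $\rho\gamma$ has degree $k+2\le n$, and
\[
r-k=n-(k+2)+1.
\]
Thus $\rho\gamma$ is primitive. On the other hand
\[
\int_X\rho\gamma\cdot\overline{\rho\gamma}\cdot\omega^{n-k-2}
=\int_X\rho^2\,\gamma\,\bar\gamma\,\omega^{n-k-2}=0.
\]
The Hodge--Riemann relations on $X$ now give $\rho\gamma=0$.
\end{proof}

\begin{remark}
The combination of $\nu^2=0$ with the Hodge index theorem is a standard tool
for foliations of codimension one (see e.g.\ \cite{Brunella}). If $\rho$ is nef
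then Proposition \ref{prop:corankone} is an instance of the descent lemma of
\cite{CKS}, which also gives the Hodge--Riemann relations for $A_\tau$. We will
see in \S\ref{sec:index} that these relations fail in general.
\end{remark}

\section{Two constructions}

\subsection{Suspensions}
\label{sec:suspension}
Let $M=\Gamma\backslash\BB$ be a ball quotient of dimension $d$. We let
$\Gamma$ act diagonally on $\BB\times\PP^d$ and put
\[
P=\Gamma\backslash(\BB\times\PP^d).
\]
This is a $\PP^d$-bundle over $M$. It is projective, as $\det\Tscr_{P/M}$ is
relatively ample. The vectors tangent to the factor $\BB$ form a subalgebroid
$\Lscr_P$ of rank $d$ and corank $d$. As a bundle $\Lscr_P$ is the pullback of
$\Tscr_M$, and its normal bundle is $\Tscr_{P/M}$. The projection formula gives
\begin{equation}
\label{eq:suspension}
H^{p,j}_{\Lscr_P}(P)=H^{p,j}(M).
\end{equation}
We will use two kinds of transversals. These are the fibers of
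$P\rightarrow M$, and the image $\Delta\cong M$ of the diagonal
$\BB\subset\BB\times\PP^d$.

\subsection{Blowups}
Let $\Lscr$ be a subalgebroid of rank two on $X$. Let
$b:\tilde X\rightarrow X$ be the blowup of finitely many disjoint transversals
$\Sigma_i$, and let $e_i$ be the classes of the exceptional divisors.

\begin{lemma}
\label{lem:blowup}
The subalgebroid $\Lscr$ lifts to a subalgebroid $\tilde\Lscr$ on $\tilde X$
with normal bundle $b^\ast\Nscr$. It has the following properties.
\begin{enumerate}
\item The pullback
$H^{p,j}_\Lscr(X)\rightarrow H^{p,j}_{\tilde\Lscr}(\tilde X)$ is an isomorphism
for $p\neq1$, and
\[
H^{1,1}_{\tilde\Lscr}(\tilde X)=H^{1,1}_\Lscr(X)\oplus\bigoplus_i\CC\res e_i.
\]
\item If $H^j(\Sigma_i,\Oscr_{\Sigma_i})=0$ for all $i$ and all $j>0$, then the
pullback is an isomorphism for all $(p,j)\neq(1,1)$.
\item For $\gamma\in H^{1,1}(X)$ we have
\[
\int_{\tilde X}\nu^q\gamma e_i=0,\qquad
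\int_{\tilde X}\nu^qe_i^2=-\int_{\Sigma_i}c_1(\Tscr_{\Sigma_i})^q.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Near a point of $\Sigma_i$ choose equations $z=(z_1,z_2)$ for $\Sigma_i$ and a
system of first integrals $w$. By transversality $(z,w)$ are local coordinates.
In these coordinates $b$ is the product of the blowup $b_0$ of the origin in
$\CC^2$ with the identity of $\CC^q$. So $w\circ b$ is still a submersion, and
this defines $\tilde\Lscr$.

For the blowup of a point on a surface one has $b_{0\ast}\Omega^p=\Omega^p$.
The only non-zero higher direct image is $R^1b_{0\ast}\Omega^1$. It has length
one and is generated by the class of the exceptional curve. By flat base change
$b_\ast\wedge^p\tilde\Lscr^\ast=\wedge^p\Lscr^\ast$, and the only non-zero higher
direct image is
\[
R^1b_\ast\tilde\Lscr^\ast=\bigoplus_i\Oscr_{\Sigma_i}\cdot e_i.
\]
This proves (1) for $p\neq1$. For $p=1$ the Leray spectral sequence becomes
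\[
\cdots\rightarrow H^{1,j}_\Lscr(X)\rightarrow H^{1,j}_{\tilde\Lscr}(\tilde X)
\rightarrow\bigoplus_iH^{j-1}(\Sigma_i,\Oscr_{\Sigma_i})\rightarrow
H^{1,j+1}_\Lscr(X)\rightarrow\cdots
\]
For $j=1$ the classes $\res e_i$ map to a basis of
$\bigoplus_iH^0(\Sigma_i,\Oscr_{\Sigma_i})$. This gives (2) and the rest of (1).

Finally $b_\ast e_i=0$ and $b_\ast e_i^2=-[\Sigma_i]$, since $\Sigma_i$ has
codimension two. So (3) follows from the projection formula and the
isomorphism $\Nscr|_{\Sigma_i}\cong\Tscr_{\Sigma_i}$.
\end{proof}

\section{Discussion of the Hodge index theorem}
\label{sec:index}

By Lemma \ref{lem:blowup}(3), a transversal curve of genus at least two
behaves as if it met the leaves in a negative number of points. This has the
following consequence.

\begin{proposition}
\label{prop:index}
For all $k,l\ge0$ there is a threefold $X$ with a subalgebroid $\Lscr$ of rank
two which has the following properties.
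\begin{enumerate}
\item There is a unique trace $\tau$ up to a scalar. It may be normalized so
that $\tau(\omega^2)>0$ for all ample classes $\omega$.
\item The space $H^{1,1}_\Lscr(X)$ has a basis of divisor classes. On their real
span the form $\tau(\gamma\gamma')$ has signature $(k+1,l+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be a curve of genus $g\ge2$, let $P$ be as in \S\ref{sec:suspension} and
let $F$ be a fiber of $P\rightarrow M$. On $P\times\PP^1$ consider the
subalgebroid $\Lscr_P\oplus\Tscr_{\PP^1}$. As in \eqref{eq:suspension}, its
cohomology groups are the $H^{p,j}(M\times\PP^1)$. In particular the group of
bidegree $(2,2)$ has dimension one. The group of bidegree $(1,1)$ has as a basis
the classes $f$ and $h$ of a point on $M$ and on $\PP^1$.

Choose distinct points $t_1,\ldots,t_{k+l}\in\PP^1$. Let $(X,\Lscr)$ be obtained
by blowing up the transversals $\Delta\times\{t_i\}$ for $i\le k$ and
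$F\times\{t_i\}$ for $i>k$. By Lemma \ref{lem:blowup} the trace is unique up to a
scalar, and $f,h,e_1,\ldots,e_{k+l}$ restrict to a basis of $H^{1,1}_\Lscr(X)$.
Since $\nu$ has degree two on $F$, we may take $[\tau]=\nu$. Then
\[
\tau(fh)=2,\qquad
\tau(e_i^2)=\begin{cases}2g-2&\text{if $i\le k$,}\\-2&\text{if $i>k$,}\end{cases}
\]
and all other products of two basis elements have trace zero. This proves (2).

By Proposition \ref{prop:corankone} the function $\tau(\omega^2)$ does not
vanish on the ample cone of $X$, so it has a constant sign there. For $m\gg0$
the class $mf+\nu+h$ is ample on $P\times\PP^1$, and hence nef on $X$. Its square
has trace $4m$. Thus the sign is positive.
\end{proof}

\section{Discussion of the volume}
\label{sec:fourfold}

In this section $M=\Gamma\backslash\BB$ is a ball quotient of dimension two. We
let $S$ be the blowup of the fourfold $P$ along $\Delta$, and $\Lscr$ the lift
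of $\Lscr_P$. It has rank two and corank two. Let $E$ be the exceptional
divisor and put
\[
a=\tfrac13c_1(K_M),\qquad e=c_1(\Oscr_S(E)).
\]

\begin{proposition}
\label{prop:ring}
The space $H^{2,2}_\Lscr(S)$ has dimension one, and the trace may be normalized
so that
\begin{equation}
\label{eq:form}
\tau(a^2)=1,\qquad\tau(ae)=0,\qquad\tau(e^2)=-1.
\end{equation}
If $M$ is a fake projective plane then $H_\Lscr(S)$ is isomorphic, as a
bigraded algebra, to the cohomology of the blowup $\FF_1$ of $\PP^2$ in a point.
\end{proposition}

\begin{proof}
By \eqref{eq:suspension} and Lemma \ref{lem:blowup}(1) we have
$H^{2,2}_\Lscr(S)=H^{2,2}(M)=\CC$. The class $\nu^2$ has degree $9$ on the fibers
of $P\rightarrow M$. Together with Lemma \ref{lem:blowup}(3) this gives
\[
\int_S\nu^2a^2=K_M^2,\qquad\int_S\nu^2ae=0,\qquad\int_S\nu^2e^2=-K_M^2.
\]
As $K_M^2>0$, we may take $[\tau]=\nu^2/K_M^2$. This yields \eqref{eq:form}.

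If $M$ is a fake projective plane then Lemma \ref{lem:blowup}(2) applies. Hence
$1,a,e,a^2$ restrict to a basis of $H_\Lscr(S)$. By \eqref{eq:form} the
relations are $ae\equiv0$ and $e^2\equiv-a^2$, which are those of $\FF_1$.
\end{proof}

We now look for ample classes on $S$. Write $\PP^2=\PP(V)$ with $\dim V=3$. The
blowup of the diagonal in $\PP(V)\times\PP(V)$ is the variety of triples
$(x,\lambda,y)$, where $\lambda\subset V$ is a plane and $x,y\subset\lambda$ are
lines through the origin. Hence
\[
S=\Gamma\backslash\{(x,\lambda,y)\mid x\in\BB\}.
\]
The tangent space to $\BB$ at $x$ is $\Hom(x,V/x)$, and the lines in it are the
subspaces $\Hom(x,\lambda/x)$. So forgetting $y$ defines a $\PP^1$-bundle
\[
\phi:S\rightarrow\PP(\Tscr_M).
\]
We put $\Kscr=\phi^\ast\Oscr(1)$.

\begin{lemma}
\label{lem:xi}
We have $c_1(\Kscr)=a-e+\frac13\nu$.
\end{lemma}

\begin{proof}
The divisor $E$ is the locus $x=y$. It is the zero scheme of the natural map
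$y\rightarrow\lambda/x$. So the line bundles involved descend from
$\mathrm{PGL}(V)$-equivariant line bundles with the following fibers at
$(x,\lambda,y)$:
\begin{align*}
\Kscr&:\ x^{2}\otimes(\det\lambda)^{-1},&
\Oscr_S(E)&:\ x^{-1}\otimes y^{-1}\otimes\det\lambda,\\
K_M&:\ x^{3}\otimes(\det V)^{-1},&
\det\Nscr&:\ y^{-3}\otimes\det V.
\end{align*}
It follows that $\Kscr^3\cong K_M\otimes\det\Nscr\otimes\Oscr_S(-3E)$.
\end{proof}

\begin{proposition}
\label{prop:square}
For $m\gg0$ the line bundle $\Kscr^m\otimes\det\Nscr$ is ample on $S$. Its first
Chern class $\omega$ satisfies $\omega^2\equiv0$. There are also ample classes
whose square has positive trace, and ample classes whose square has negative
trace.
\end{proposition}

\begin{proof}
Along a fiber of $\phi$ the point $y$ moves on a line in $\PP(V)$. So
$\det\Nscr$ has degree three on these fibers and is $\phi$-ample. The line
bundle $\Oscr(1)$ is ample on $\PP(\Tscr_M)$, because $\Omega^1_M$ is ample.
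This proves the first claim.

Lemmas \ref{lem:bott} and \ref{lem:xi} give $\omega\equiv m(a-e)$. Hence
$\tau(\omega^2)=0$ by \eqref{eq:form}. Since $\tau$ is injective on
$H^{2,2}_\Lscr(S)$, we find that $\omega^2\equiv0$.

Finally $\omega+\delta a$ is ample for all small rational numbers $\delta$, and
its square has trace $2m\delta+\delta^2$. This takes both signs.
\end{proof}

\begin{remark}
If we replace $\BB$ by $\PP(V)$ and omit $\Gamma$, then the leaves become copies
of $\FF_1$, ruled by the map $(x,\lambda)\mapsto\lambda$. On a leaf $\Kscr$ is the
relative canonical bundle of the ruling, which indeed has square zero. The
passage to the ball preserves this relation. But it turns the fibers of the
ruling into hyperbolic discs, on which $\Kscr$ is positive.
\end{remark}

\section{Volume polynomials}
\label{sec:polynomials}

We keep the notation of \S\ref{sec:fourfold}, and we fix an integral ample class
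$\omega$ on $S$ with $\omega^2\equiv0$. Let $r\ge7$ and put $m=r-2$.

Let $\pi:X\rightarrow S$ be a smooth morphism of relative dimension $m$ such
that $R\pi_\ast\Oscr_X=\Oscr_S$. The inverse image $\Lscr_X$ of $\Lscr$ under
$d\pi$ is a subalgebroid of rank $r$ and corank two, with normal bundle
$\pi^\ast\Nscr$. By \eqref{eq:serre} and the projection formula it has a unique
trace $\tau_X$ up to a scalar. We may take $[\tau_X]=\pi^\ast[\tau]$, so that
\begin{equation}
\label{eq:push}
\tau_X(\gamma)=\tau(\pi_\ast\gamma)\qquad\text{for $\gamma\in H^{r,r}(X)$.}
\end{equation}
The hypotheses on $\pi$ hold for projective bundles. They are preserved when
we blow up a section of $\pi$.

\begin{lemma}
\label{lem:section}
Let $Z\subset X$ be a section of $\pi$ with normal bundle $\Escr$. Let
$\tilde\pi:\tilde X\rightarrow S$ be obtained by blowing up $Z$, and let $g$ be
the class of the exceptional divisor. For $\gamma\in H^{1,1}(X)$ and $t\in\CC$
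we have in $H^{2,2}(S)$
\begin{equation}
\label{eq:section}
\tilde\pi_\ast(\gamma-tg)^r=\pi_\ast\gamma^r-
\sum_{i=0}^2\binom{r}{m+i}t^{m+i}(\gamma|_Z)^{2-i}s_i(\Escr).
\end{equation}
\end{lemma}

\begin{proof}
The exceptional divisor is $\iota:\PP(\Escr)\hookrightarrow\tilde X$, and $-g$
restricts to $c_1(\Oscr(1))$ on it. So for $j\ge1$ we have
$(-g)^j=-\iota_\ast c_1(\Oscr(1))^{j-1}$. Now expand the power and apply
\eqref{eq:segre}.
\end{proof}

\begin{proposition}
\label{prop:universal}
Let $f\in\QQ[x_1,\ldots,x_n]$ be homogeneous of degree $r$. There is a morphism
$\pi:X\rightarrow S$ as above, together with integral ample classes
$\omega_1,\ldots,\omega_n$ on $X$ and a rational number $C>0$, such that
\[
\tau_X\bigl((x_1\omega_1+\cdots+x_n\omega_n)^r\bigr)=Cf(x_1,\ldots,x_n).
\]
\end{proposition}

\begin{proof}
The linear forms with positive integral coefficients are Zariski dense, so
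their $r$-th powers span the forms of degree $r$ over $\QQ$. After multiplying
$f$ by a positive integer we may therefore write
\begin{equation}
\label{eq:waring}
f=\sum_j\sigma_j\ell_j^r,\qquad\ell_j=\sum_i\ell_{ij}x_i,
\end{equation}
with $\sigma_j=\pm1$ and all $\ell_{ij}$ positive integers. Repetitions are
allowed. We will start from a projective bundle of volume zero, and produce
each term of \eqref{eq:waring} by three blowups.

\medskip

\emph{Step 1: the projective bundle.} Put $\Dscr_1=K_M$ and
$\Dscr_2=\Oscr_S(3E)$, with first Chern classes $d_1=3a$ and $d_2=3e$. By
\eqref{eq:form} we have $\tau(d_1^2)=9$ and $\tau(d_2^2)=-9$, and hence
$d_1^2+d_2^2\equiv0$. The bundle
\[
\Vscr=\Oscr_S^{m-3}\oplus\Dscr_1\oplus\Dscr_1^{-1}\oplus\Dscr_2\oplus\Dscr_2^{-1}
\]
has rank $m+1$. As $\wedge^p\Lscr^\ast=0$ for $p>2$, it satisfies
\[
c(\Vscr)=(1-d_1^2)(1-d_2^2)\equiv1.
\]
Let $X_0=\PP(\Vscr)$. After replacing $\omega$ by a multiple, the class
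$\eta=c_1(\Oscr(1))+\omega$ is ample on $X_0$. By \eqref{eq:segre} the direct
image of $\eta^r$ on $S$ is
\[
\binom r2\omega^2+r\,\omega\,s_1(\Vscr)+s_2(\Vscr)\equiv0.
\]

\medskip

\emph{Step 2: the first blowups.} Since $m-3\ge2$, we may choose a different
line in $\CC^{m-3}$ for each $j$. These lines define disjoint sections $Z_j$ of
$X_0\rightarrow S$. Each of them satisfies $\eta|_{Z_j}=\omega$ and has normal
bundle
\[
\Escr=\Oscr_S^{m-4}\oplus\Dscr_1\oplus\Dscr_1^{-1}\oplus\Dscr_2\oplus\Dscr_2^{-1}.
\]
Again $c(\Escr)\equiv1$. Let $X_1$ be the blowup of all the $Z_j$. Let
$G_j=\PP(\Escr)$ be the exceptional divisors and $g_j$ their classes. For
scalars $u,t_j$ put
\[
\gamma_1=u\eta-\sum_jt_jg_j.
\]
Every correction term in \eqref{eq:section} is a multiple of $\omega^2$,
$s_1(\Escr)$ or $s_2(\Escr)$. So the direct image of $\gamma_1^r$ on $S$ is still
$\equiv0$.

\medskip

\emph{Step 3: the second blowups.} Fix $j$. Put $\Dscr=\Dscr_2$ if $\sigma_j=1$
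and $\Dscr=\Dscr_1$ if $\sigma_j=-1$. Then $d=c_1(\Dscr)$ satisfies
\begin{equation}
\label{eq:sign}
\tau(d^2)=-9\sigma_j.
\end{equation}
The summands $\Dscr^{\pm1}$ of $\Escr$ define two disjoint sections
$Z_j^\pm\subset G_j$. We have $g_j|_{Z_j^\pm}=\pm d$, and therefore
\[
\gamma_1|_{Z_j^\pm}=u\omega\mp t_jd.
\]
The normal bundle $\Escr^\pm$ of $Z_j^\pm$ in $X_1$ is an extension of
$\Dscr^{\pm1}$ by $(\Escr\otimes\Dscr^{\mp1})/\Oscr_S$. As $\Escr$ has rank $m$
and $c(\Escr)\equiv1$, we get $c(\Escr^\pm)\equiv(1\pm d)(1\mp d)^m$. Hence
\[
s_1(\Escr^\pm)\equiv\pm(m-1)d,\qquad
s_2(\Escr^\pm)\equiv\Bigl(\binom m2+1\Bigr)d^2.
\]

Let $X$ be the blowup of $X_1$ along all the $Z_j^\pm$, with exceptional classes
$g_j^\pm$. For a scalar $\epsilon$ put
\begin{equation}
\label{eq:gamma}
\gamma=u\eta-\sum_jt_j(g_j+\epsilon g_j^++\epsilon g_j^-).
\end{equation}
We apply Lemma \ref{lem:section} to $Z_j^+$ and $Z_j^-$, with $t=\epsilon t_j$,
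and we add the two sums appearing in \eqref{eq:section}. The terms containing
$\omega^2$ restrict to zero. The terms containing $\omega d$ have opposite signs
for $Z_j^+$ and $Z_j^-$, so they cancel. What remains is
$\psi(\epsilon)\,t_j^r\,d^2$, where
\[
\psi(\epsilon)=2\epsilon^m\left(\binom r2-r(m-1)\epsilon+
\Bigl(\binom m2+1\Bigr)\epsilon^2\right).
\]
Using Step 2, \eqref{eq:push} and \eqref{eq:sign} we conclude that
\begin{equation}
\label{eq:volume}
\tau_X(\gamma^r)=9\psi(\epsilon)\sum_j\sigma_jt_j^r.
\end{equation}
Note that this does not depend on $u$.

\medskip

\emph{Step 4: the ample classes.} The $\ell_{ij}$ are positive and the $Z_j$ are
disjoint. Hence $-\sum_j\ell_{ij}g_j$ is ample relative to $X_1\rightarrow X_0$.
We choose a small rational $\delta>0$ such that $\eta-\delta\sum_j\ell_{ij}g_j$
is ample on $X_1$ for every $i$. By the same argument applied to
$X\rightarrow X_1$, the classes
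\[
\omega_i=\eta-\delta\sum_j\ell_{ij}(g_j+\epsilon g_j^++\epsilon g_j^-)
\]
are ample on $X$ for all small rational $\epsilon>0$. We fix such an $\epsilon$
with $\psi(\epsilon)>0$.

The class $\sum_ix_i\omega_i$ has the form \eqref{eq:gamma}, with $u=\sum_ix_i$
and $t_j=\delta\ell_j$. So \eqref{eq:volume} and \eqref{eq:waring} give
\[
\tau_X\Bigl(\bigl(\textstyle\sum_ix_i\omega_i\bigr)^r\Bigr)
=9\psi(\epsilon)\delta^rf.
\]
It remains to multiply the $\omega_i$ by a common denominator.
\end{proof}

\section{Main result}

We collect what has been proved.

\begin{theorem}
\label{thm:main}
Let $X$ range over the smooth connected complex projective varieties, and
$\Lscr$ over the subalgebroids on $X$ of rank $r\ge1$ and corank $q\ge0$.
\begin{enumerate}
\item The class $\omega^r$ is non-zero in $\HH_0^\Lscr(X)$ for all $X$, $\Lscr$
and all ample $\omega$ if and only if $r=1$ or $q\le1$.
\item If $q=1$ then there is always a trace whose numerical algebra is non-zero
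and satisfies the hard Lefschetz theorem for every K\"ahler class. However for
$r=2$ and $q=1$ the intersection form on $H^{1,1}_\Lscr(X)$ may have any
indefinite signature, even when the trace is unique up to a scalar.
\item For $r=q=2$ there is a pair $(X,\Lscr)$ such that
$\HH_\bullet^\Lscr(X)\cong\HH_\bullet(\FF_1)$ as graded algebras, and such that
the trace of $\omega^2$ takes positive, negative and zero values as $\omega$
runs through the classes of ample line bundles on $X$.
\item Let $q=2$ and $r\ge7$. For every homogeneous $f\in\QQ[x_1,\ldots,x_n]$ of
degree $r$ there is a pair $(X,\Lscr)$ with $\dim H^{r,r}_\Lscr(X)=1$, a trace
$\tau$ and ample line bundles $\Mscr_1,\ldots,\Mscr_n$ on $X$ such that
\[
\tau\bigl((x_1c_1(\Mscr_1)+\cdots+x_nc_1(\Mscr_n))^r\bigr)=f(x_1,\ldots,x_n).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In (1) the case $q=0$ is classical. The cases $r=1$ and $q=1$ follow from
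Propositions \ref{prop:rankone} and \ref{prop:corankone}. For $r,q\ge2$ let
$(S,\Lscr,\omega)$ be as in Proposition \ref{prop:square}. Take
\[
X=S\times\PP^{r-2}\times\PP^{q-2}
\]
with the subalgebroid $\Lscr\oplus\Tscr_{\PP^{r-2}}\oplus0$, and let $h,h'$ be the
hyperplane classes of the last two factors. Then $\omega^2\equiv0$, $h^{r-1}=0$
and $h'\equiv0$. So the ample class $\omega+h+h'$ satisfies
$(\omega+h+h')^r\equiv0$.

Part (2) follows from Propositions \ref{prop:corankone} and \ref{prop:index},
and part (3) from Propositions \ref{prop:ring} and \ref{prop:square}. Part (4)
is Proposition \ref{prop:universal}, with the trace divided by $C$.
\end{proof}

We do not claim that the bound $r\ge7$ in (4) is optimal.

\appendix

\section{Relation with Poisson degeneracy loci}
\label{sec:poisson}

Bondal's conjecture \cite{Bondal} concerns a Poisson structure on a Fano
manifold of dimension greater than $2k$. It predicts that the locus where the
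rank is at most $2k$ has a component of dimension at least $2k+1$. We refer to
\cite{Polishchuk,DPPT,Aza} for results in this direction.

The anticanonical bundle is an ample Poisson line bundle on each degeneracy
locus. Recall that a Poisson line bundle $\Mscr$ is given by an invariant lift of
the Poisson structure to the associated $\CC^\ast$-bundle. Where the lift has
the same constant rank as the original structure, $\Mscr$ has a connection along
the symplectic leaves and Bott's argument applies. In the other case one gets
only the following weaker relation.

\begin{lemma}
\label{lem:poisson}
Let $U$ be a complex manifold with a Poisson structure of constant rank $2k$.
Let $\Mscr$ be a Poisson line bundle for which the lift has constant rank $2k+2$.
Then there is a subalgebroid $\Lscr$ of rank $2k+1$ on $U$ and a nowhere
vanishing $\alpha\in H^0(U,\Lscr^\ast)$ such that $\alpha\cdot c_1(\Mscr)=0$ in
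$H^1(U,\wedge^2\Lscr^\ast)$.
\end{lemma}

\begin{proof}
Locally the lift has the form $\Pi+\mathsf{e}\wedge v$. Here $\Pi$ is the Poisson
bivector, $\mathsf{e}$ is the Euler field and $v$ is a vector field on $U$. By
the assumption on the rank, $v$ is nowhere tangent to the leaves of $\Pi$. So
$\mathsf{e}$ is tangent to the leaves of the lift. The invariant vector fields
tangent to these leaves therefore form an extension
\[
0\rightarrow\Oscr_U\cdot\mathsf{e}\rightarrow\widehat\Lscr\rightarrow\Lscr\rightarrow0,
\]
where $\Lscr$ is a subalgebroid of rank $2k+1$. This is the restriction to
$\Lscr$ of the Atiyah extension of $\Mscr$. Hence the connecting map of
\[
0\rightarrow\wedge^2\Lscr^\ast\rightarrow\wedge^2\widehat\Lscr^\ast
\rightarrow\Lscr^\ast\rightarrow0
\]
is multiplication by $c_1(\Mscr)$, up to a non-zero constant. The leafwise
symplectic form is a global section of the middle term. We take for $\alpha$
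its contraction with $\mathsf{e}$.
\end{proof}

It is tempting to play this relation off against the ampleness of $\Mscr$ by
means of the hard Lefschetz theorem in degree one, that is, the injectivity of
\[
\omega^{r-1}:H^{1,0}_\Lscr(X)\rightarrow H^{r,r-1}_\Lscr(X).
\]
There is no such theorem for general subalgebroids, even if $X$ is smooth and
projective and $\alpha$ is a nowhere vanishing global $1$-form. Indeed let
$(S,\Lscr,\omega)$ be as in Proposition \ref{prop:square}. Let $C$ be an elliptic
curve with a non-zero holomorphic $1$-form $\alpha$ and an ample class $h$.
Consider the subalgebroid $\Lscr\oplus\Tscr_C$ of rank three on $S\times C$. We
have $\alpha h=0$, and so
\[
\alpha\,(\omega+h)^2=\alpha\,\omega^2\equiv0.
\]
An argument along these lines must therefore use the Poisson structure, and
not only the subalgebroid which it defines.

\begin{thebibliography}{99}

\bibitem{Aza}
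D.~Aza, \emph{A note on Bondal's conjecture}, arXiv:2604.07217.

\bibitem{Bondal}
A.~I. Bondal, \emph{Non-commutative deformations and Poisson brackets on
projective spaces}, preprint 93-67, Max-Planck-Institut f\"ur Mathematik, 1993.

\bibitem{Bott}
R.~Bott, \emph{On a topological obstruction to integrability}, Global Analysis,
Proc. Sympos. Pure Math., vol.~16, Amer. Math. Soc., 1970, 127--131.

\bibitem{BH}
P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2)
\textbf{192} (2020), 821--891.

\bibitem{Brunella}
M.~Brunella, \emph{Feuilletages holomorphes sur les surfaces complexes
compactes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 569--594.

\bibitem{CDH}
D.~Calaque, V.~Dolgushev and G.~Halbout, \emph{Formality theorems for
Hochschild chains in the Lie algebroid setting}, J. Reine Angew. Math.
\textbf{612} (2007), 81--127.

\bibitem{CRV1}
D.~Calaque, C.~A. Rossi and M.~Van den Bergh, \emph{Hochschild (co)homology for
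Lie algebroids}, Int. Math. Res. Not. (2010), no.~21, 4098--4136.

\bibitem{CRV2}
D.~Calaque, C.~A. Rossi and M.~Van den Bergh, \emph{C\u{a}ld\u{a}raru's
conjecture and Tsygan's formality}, Ann. of Math. (2) \textbf{176} (2012),
865--923.

\bibitem{CKS}
E.~Cattani, A.~Kaplan and W.~Schmid, \emph{$L^2$ and intersection cohomologies
for a polarizable variation of Hodge structure}, Invent. Math. \textbf{87}
(1987), 217--252.

\bibitem{DS}
C.~Deninger and W.~Singhof, \emph{Real polarizable Hodge structures arising
from foliations}, arXiv:math/0204111.

\bibitem{DPPT}
S.~Druel, J.~V. Pereira, B.~Pym and F.~Touzet, \emph{Bondal's conjecture in
dimension five}, arXiv:2606.03424.

\bibitem{ELW}
S.~Evens, J.-H. Lu and A.~Weinstein, \emph{Transverse measures, the modular
class and a cohomology pairing for Lie algebroids}, Quart. J. Math. Oxford
Ser. (2) \textbf{50} (1999), 417--436.

\bibitem{Fulton}
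W.~Fulton, \emph{Intersection theory}, second ed., Springer, Berlin, 1998.

\bibitem{Hirzebruch}
F.~Hirzebruch, \emph{Automorphe Formen und der Satz von Riemann--Roch},
Symposium internacional de topolog\'{\i}a algebraica, Mexico City, 1958,
129--144.

\bibitem{Hu}
T.~Hu, \emph{Kodaira vanishing theorems for K\"ahler Lie algebroids},
arXiv:2403.10876.

\bibitem{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, Berlin,
2004.

\bibitem{Mumford}
D.~Mumford, \emph{An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$},
Amer. J. Math. \textbf{101} (1979), 233--244.

\bibitem{Polishchuk}
A.~Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci.
\textbf{84} (1997), 1413--1444.

\bibitem{Rankin}
S.~Rankin, \emph{The hard Lefschetz theorem on K\"ahler Lie algebroids},
arXiv:2504.12550.

\bibitem{Yau}
S.-T. Yau, \emph{Calabi's conjecture and some new results in algebraic
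geometry}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977), 1798--1799.

\end{thebibliography}

\end{document}
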